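# Zero-cycles on algebraic tori: a finiteness question

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $K$ be a field of characteristic zero, $T$ a $K$-torus, and $X$ a smooth projective compactification of $T$. Two abelian groups of finite exponent measure how far $T$ is from being rational. One is the group $T(K)/R$ of R-equivalence classes, which governs approximation problems on tori such as those of [CTSu]. The other is the Chow group $A_0(X)$ of zero-cycles of degree zero. It does not depend on the choice of $X$, and it maps onto $T(K)/R$.

Colliot-Thélène and Sansuc [CTS1] computed the first group by means of a flasque resolution. Their formula shows that it is finite if $K$ is finitely generated over $\mathbf Q$ or over an algebraically closed field. For zero-cycles this leads to two questions.

**Geometric question** *If $K$ is finitely generated over an algebraically closed field, is $A_0(X)$ finite?*

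**Arithmetic question** *If $K$ is finitely generated over $\mathbf Q$, is $A_0(X)$ finite?*

They belong to the circle of finiteness problems for zero-cycles studied by Colliot-Thélène ([CT1], [CT2]; see [W], §1.6). Both have a positive answer if $\dim T\le 3$, since Merkurjev [M1] proved that $A_0(X)\simeq T(K)/R$ in that case. He later showed that the two groups can differ for a product of two three-dimensional tori [M2], and Kahn asks what the difference consists of ([Ka], last section). Over a $p$-adic field, the prime-to-$p$ part of $A_0(X)$ is finite [CT2].

We show that the geometric question has a negative answer.

**Theorem** *Let $\Omega$ be an algebraically closed field of characteristic zero, for instance $\overline{\mathbf Q}$ or $\mathbf C$, and let $n\ge 54$. There is a torus $T$ over $K=\Omega(x_1,\dots,x_n)$ such that $A_0(X)$ is infinite. In particular $CH_0(X)$ is not finitely generated.*

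So the difference between $A_0(X)$ and $T(K)/R$ can be infinite, and the étale cycle class detects only a finite quotient of it. The analogue for zero-cycles of the defect of weak approximation can also be infinite (Corollary 6.2). We have not tried to optimize the bound on $n$.

The arithmetic question is not settled here, and Bass's conjecture predicts a positive answer. We prove that a positive answer would imply the finite generation of $CH_0$ for certain products of an elliptic curve and a Severi–Brauer variety (Proposition 6.3).

The source of infinitely many classes is Schoen's theorem [Sch] on one-cycles modulo $\ell$ on the cube of the Fermat cubic. The problem is to carry these cycles over to a single torus. Our torus parametrizes Brauer classes with prescribed splitting fields. We detect its zero-cycles in a group of norm residues formed inside the annihilator of a fixed symbol. As in [CTSu], the construction rests on a lattice with an action of a bicyclic group, and on valuations.

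Standard facts are collected in §1. In §2 we define the tori and the invariant. The lattice is studied in §3. In §4 we turn unramified classes of a special shape on an elliptic curve into zero-cycles on a torus. In §5 we show that Schoen's cycles give infinitely many classes of that shape. The theorem and its consequences are proved in §6.

## §1 Symbols, residues and zero-cycles: reminders

Let $\ell$ be an odd prime, and let $m$ stand for $\ell$ or $\ell^2$. In §§1–5, all fields have characteristic zero and contain a fixed primitive $\ell^2$-th root of unity, which we use to trivialize Tate twists.

Put $H^n(F,m)=H^n(F,\mathbf Z/m)$. Write $(u)_m\in H^1(F,m)$ for the class of $u\in F^\times$, and $(u,v)_m=(u)_m\cup(v)_m$. We identify $H^2(F,m)$ with $\mathrm{Br}(F)[m]$. The reduction map $H^n(F,\ell^2)\to H^n(F,\ell)$ is written $\xi\mapsto\bar\xi$. On Brauer classes it is multiplication by $\ell$. Norms are written $\mathrm{Nm}$.

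(a) Let $F_m[u]=F[z]/(z^m-u)$. The Brauer classes split by this étale algebra are the symbols $(u,v)_m$. Such a symbol vanishes if and only if $v$ is a norm from $F_m[u]$. Since $\ell$ is odd, $(u,u)_m=0$.

(b) Residues are compatible with corestriction, and with cup product by unramified classes. If $\mathcal C$ is a regular projective curve over $F$ and $\xi\in H^n(F(\mathcal C),m)$, the reciprocity law says that $\sum_q \mathrm{cor}_{F(q)/F}\,\partial_q\xi=0$. See [R], §§1–2.

(c) Let $W$ be a smooth projective integral variety over $F$. Let $H^n_{nr}(W)\subset H^n(F(W),\ell)$ be the group of classes with no residue in codimension one. By [BO], the cohomology of each local ring of $W$ injects into that of $F(W)$, and its image contains $H^n_{nr}(W)$. A class $\beta\in H^n_{nr}(W)$ can therefore be pulled back, and evaluated at points. For any field extension $F'/F$, evaluation defines a homomorphism $\beta:CH_0(W_{F'})\to H^n(F',\ell)$. There is also an exact sequence, compatible with flat pull-back ([BO]):
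$$H^3(W,\mathbf Z/\ell)\to H^3_{nr}(W)\to CH^2(W)/\ell\to H^4(W,\mathbf Z/\ell).\tag{1}$$
The outer terms are finite if $F$ is algebraically closed.

(d) Let $\omega=(x,y)_\ell\in \mathrm{Br}(F)$, and let $Y$ be the Severi–Brauer variety of the corresponding algebra of degree $\ell$. The Chow groups of $Y$ are torsion free ([MS], §8). If $(g)_\ell\cup\omega=0$, then $g$ is a reduced norm ([MS], Theorem 12.2). Moreover
$$\mathrm{Ker}\,[H^3(F,\ell)\to H^3(F(Y),\ell)]=\{(g)_\ell\cup\omega : g\in F^\times\}.\tag{2}$$
Indeed, with coefficients $\mathbf Q/\mathbf Z(2)$, the quotient of the left side by the right side is the torsion of $CH^2(Y)$ ([P], Theorem 4.1), and $H^3(F,\ell)$ injects into $H^3(F,\mathbf Q/\mathbf Z(2))$ by [MS].

(e) For a $K$-torus $T$, a flasque resolution $1\to S\to Q\to T\to1$ gives $T(K)/R=H^1(K,S)$ ([CTS1], §5). This group is killed by some integer $e>0$. Suppose that $K$ is the function field of a smooth variety $U$ over an algebraically closed field, and shrink $U$ so that $S$ extends to it. Then $H^1(K,S)$ is a quotient of $H^1(U,S)/e$ ([CTS2], Theorem 2.2). The latter group embeds into $H^2(U,S[e])$, so it is finite.

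## §2 A family of tori and an invariant of their zero-cycles

Let $K$ be a field and let $a,b,t,s,x,y\in K^\times$, with $a$ not an $\ell$-th power. Put
$$K'=K_\ell[a],\qquad \omega=(x,y)_\ell .$$
Call a pair of integers $(i,j)$ *primitive* if $0\le i,j<\ell^2$ and $i,j$ are not both divisible by $\ell$. For a field extension $F/K$, let $\mathcal B(F)$ be the group of triples $(B,C,D)\in \mathrm{Br}(F)^3$ satisfying the following conditions.

(i) $B$ is split by $F_\ell[a^ib^j]$ for every primitive pair $(i,j)$.

(ii) $C$ is split by $F_{\ell^2}[t^is^j]$ for every primitive pair $(i,j)$.

(iii) $D$ is split by $F_\ell[tx]$, and $\ell C-D$ is split by $F_\ell[sy]$.

In particular $\ell B=0$ and $\ell^2C=0$.

**Lemma 2.1** *There are a $K$-torus $T$ and classes $\mathbf B,\mathbf C,\mathbf D\in\mathrm{Br}(T)$ such that, for every $F/K$, evaluation of these classes maps $T(F)$ onto $\mathcal B(F)$.*

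*Proof.* Each of the finitely many conditions above says that a combination $n_1B+n_2C+n_3D$ is split by $F\otimes_KM$, for some étale $K$-algebra $M$. To this condition we attach the homomorphism
$$\mathbf G_m^3\to R_{M/K}\mathbf G_m,\qquad (z_1,z_2,z_3)\mapsto z_1^{n_1}z_2^{n_2}z_3^{n_3}.$$
The product of these homomorphisms embeds $\mathbf G_m^3$ into a quasi-trivial torus $Q_0$. Put $S=Q_0/\mathbf G_m^3$. By Hilbert's Theorem 90 and Shapiro's lemma,
$$H^1(F,S)=\mathrm{Ker}\,[\mathrm{Br}(F)^3\to H^2(F,Q_0)]=\mathcal B(F).$$

Embed $S$ into a quasi-trivial torus $Q$ and put $T=Q/S$. The connecting map $T(F)\to H^1(F,S)$ is onto. It is evaluation of the class in $H^1(T,S)$ of the torsor $Q\to T$. Take for $(\mathbf B,\mathbf C,\mathbf D)$ the image of this class in $H^2(T,\mathbf G_m^3)$. ∎

**Lemma 2.2** *Let $(B,C,D)\in\mathcal B(F)$.*

*(a) The classes $B$ and $C$ are unramified at every discrete valuation of $F$ which is trivial on $K$.*

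*(b) One has $\bar C\cup\omega=0$ in $H^4(F,\ell)$.*

*Proof.* (a) Let $\kappa$ be the residue field. The algebras in (ii) are unramified at the given valuation. The residue of $C$ is therefore killed by each $\kappa_{\ell^2}[t^is^j]$, so it is a multiple of each class $(t^is^j)_{\ell^2}\in H^1(\kappa,\ell^2)$ with $(i,j)$ primitive.

Consider the homomorphism $\mathbf Z^2\to H^1(\kappa,\ell^2)$ sending $(i,j)$ to $(t^is^j)_{\ell^2}$. By the elementary divisor theorem, $\mathbf Z^2$ has a basis whose two members generate subgroups of $H^1(\kappa,\ell^2)$ with zero intersection. Hence the residue is zero. The same argument applies to $B$.

(b) By (ii) we may write $C=(t,v)_{\ell^2}$, so $\bar C\cup(t)_\ell=0$. Likewise $\bar C\cup(s)_\ell=0$. By (iii) we may write $\bar C=(tx,u')_\ell+(sy,v')_\ell$, so $\bar C\cup(tx)_\ell\cup(sy)_\ell=0$. Expanding this product gives $\bar C\cup(x,y)_\ell=0$. ∎

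For $F/K$ put
$$\mathcal K^n(F)=\{\xi\in H^n(F,\ell^2) : \bar\xi\cup\omega=0\}.$$
These groups are stable under restriction and corestriction, and form an ideal of $H^*(F,\ell^2)$. Our invariant takes its values in
$$\mathcal I=\mathcal K^3(K)\,/\,\mathrm{cor}_{K'/K}\,\mathcal K^3(K').$$

Let $X$ be a smooth projective compactification of $T$. By Lemma 2.2 (a) and purity, $\mathbf B$ and $\mathbf C$ lie in $\mathrm{Br}(X)$. The relations $\mathbf B_{K'}=0$, $\ell^2\mathbf C=0$ and $\bar{\mathbf C}\cup\omega=0$ hold at the generic point, hence at every point by §1 (c).

Let $F/K$ be a finite extension and let $p\in X(F)$. Write $\mathbf B(p)=(a,u)_\ell$ with $u\in F^\times$, and set
$$\iota(p)=\mathrm{cor}_{F/K}\big((u)_{\ell^2}\cup\mathbf C(p)\big)\in\mathcal I .$$
The element $u$ is unique up to the norm of an element $w\in(F\otimes_KK')^\times$. Multiplying $u$ by this norm adds the class
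$$\mathrm{cor}_{K'/K}\,\mathrm{cor}_{F\otimes K'/K'}\big((w)_{\ell^2}\cup\mathbf C(p)\big),$$
which is zero in $\mathcal I$. So $\iota(p)$ is well defined.

Applied to closed points, this gives a homomorphism $\iota$ on the zero-cycles of $X$. By the projection formula, its value on the cycle $p_*[\mathrm{Spec}\,F]$ is $\iota(p)$. It vanishes on the unit element of $T$.

**Proposition 2.3** *The homomorphism $\iota$ factors through $CH_0(X)$.*

*Proof.* Let $\mathcal C$ be a regular projective integral $K$-curve with a morphism to $X$, and let $f\in K(\mathcal C)^\times$. We must show that $\iota(\mathrm{div} f)=0$. Let $B,C\in\mathrm{Br}(\mathcal C)$ be the pull-backs of $\mathbf B,\mathbf C$. At the generic point write $B=(a,u)_\ell$, with $u\in K(\mathcal C)^\times$.

Let $\mathcal C'=\mathcal C\times_KK'$. Since $B$ is unramified, each closed point $q$ of $\mathcal C$ either splits completely in $\mathcal C'$ or satisfies $\ell\mid v_q(u)$. Hence $\mathrm{div}\,u$ is the direct image of a divisor $\sum n_{q'}q'$ on $\mathcal C'$. By weak approximation we may multiply $u$ by a norm so that this divisor has no point above the support of $\mathrm{div} f$. At each point $q$ of that support, $u$ is then a unit and $B(q)=(a,u(q))_\ell$.

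Apply the reciprocity law to $(f)_{\ell^2}\cup(u)_{\ell^2}\cup C$. It gives
$$\sum_q v_q(f)\,\mathrm{cor}_{K(q)/K}\big((u(q))_{\ell^2}\cup C(q)\big)=\sum_q v_q(u)\,\mathrm{cor}_{K(q)/K}\big((f(q))_{\ell^2}\cup C(q)\big).$$
The left side represents $\iota(\mathrm{div} f)$. The right side equals
$$\mathrm{cor}_{K'/K}\sum_{q'}n_{q'}\,\mathrm{cor}_{K(q')/K'}\big((f(q'))_{\ell^2}\cup C(q')\big),$$
which belongs to $\mathrm{cor}_{K'/K}\,\mathcal K^3(K')$. ∎

This use of reciprocity is modelled on the classical treatment of zero-cycles on conic bundles. The additional point is that every term stays inside the ideal $\mathcal K^*$.

## §3 A lattice for the bicyclic group, and its abelian variety

In this section and the next, we fix a field $k$, a nonzero symbol $\omega=(x,y)_\ell\in\mathrm{Br}(k)$, and an elliptic curve $E$ over $k$ such that $E(k)/\ell$ is finite.

For a smooth projective integral $k$-variety $W$ put
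$$V(W)=\{(g)_\ell\cup\omega : g\in k(W)^\times\},\qquad V_{nr}(W)=V(W)\cap H^3_{nr}(W).$$
The residue of $(g)_\ell\cup\omega$ along a prime divisor $W'$ is $v_{W'}(g)\,\omega_{k(W')}$. The group we want to transport to a torus is
$$V_0=\{\alpha\in V_{nr}(E) : \alpha(0)=0\}.$$
Groups of this kind describe zero-cycles on Severi–Brauer fibrations over a curve [Fr].

Let $\Gamma=(\mathbf Z/\ell)^2$. Two generators of $\Gamma$ give an exact sequence $\mathbf Z[\Gamma]^2\to\mathbf Z[\Gamma]\to\mathbf Z\to0$. Let $N$ be the dual of the kernel of the first map. We get an exact sequence of $\Gamma$-lattices
$$0\to\mathbf Z\to\mathbf Z[\Gamma]\to\mathbf Z[\Gamma]^2\to N\to0.\tag{3}$$

**Lemma 3.1** *The lattice $N$ is faithful, of rank $\ell^2+1$. There is a class $\eta\in H^1(\Gamma,N)$ which vanishes on every subgroup of order $\ell$, and whose image in $H^1(\Gamma,N/\ell)$ is nonzero.*

*Proof.* By (3), $N\otimes\mathbf Q\simeq\mathbf Q[\Gamma]\oplus\mathbf Q$, and $H^1(\Gamma',N)=H^3(\Gamma',\mathbf Z)$ for each subgroup $\Gamma'$. This group is $0$ if $\Gamma'$ is cyclic, and $\mathbf Z/\ell$ if $\Gamma'=\Gamma$. Since $H^1(\Gamma,N)/\ell$ injects into $H^1(\Gamma,N/\ell)$, any generator $\eta$ will do. ∎

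Let $Z=\mathrm{Hom}(N,E)\simeq E^{\ell^2+1}$. Each $n\in N$ defines a homomorphism $n:Z\to E$, which is flat and surjective if $n\neq 0$. The group $\Gamma$ acts faithfully on the right on $Z$, by $(z\gamma)(n)=z(\gamma n)$, and it fixes the origin. It acts on the left on functions, divisors and cohomology classes, and $\gamma\circ n^*=(\gamma n)^*$. Put
$$L=k(Z),\qquad K_0=L^\Gamma .$$

Let $\alpha\in V_0$. For points $p,p'$ of $E$ over any extension field, the zero-cycle $[p+p']-[p]-[p']+[0]$ is rationally equivalent to zero. By §1 (c), $\alpha(p+p')=\alpha(p)+\alpha(p')$. Hence $n\mapsto n^*\alpha$ is a $\Gamma$-homomorphism $N\to V_{nr}(Z)$. Let
$$c(\alpha)\in H^1(\Gamma,V_{nr}(Z))$$
be the image of $\eta$ under this homomorphism. The map $c$ is additive.

**Proposition 3.2** *The composite $V_0\xrightarrow{\ c\ }H^1(\Gamma,V_{nr}(Z))\to H^1(\Gamma,V(Z))$ has finite kernel.*

*Proof.* We prove two statements.

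(a) The map $c$ is injective.

(b) The map $H^1(\Gamma,V_{nr}(Z))\to H^1(\Gamma,V(Z))$ has finite kernel.

We begin with (a). Let $p\in E(k(E))$ be the generic point. For $\lambda\in N^\vee=\mathrm{Hom}(N,\mathbf Z)$, let $p_\lambda\in Z(k(E))$ be the point $n\mapsto\lambda(n)p$. Put
$$e(\lambda)=[p_\lambda]-[0]\in CH_0(Z_{k(E)}).$$
On $E_{k(E)}$ we have the relation $[p]+[-p]=2[0]$. Push it forward by the homomorphism $E\to Z$ defined by $\lambda$, then translate by $p_\mu$. This gives
$$e(\mu+\lambda)+e(\mu-\lambda)=2e(\mu).$$
Taking $\mu=0$ gives $e(-\lambda)=-e(\lambda)$. Exchanging $\lambda$ and $\mu$ and adding, we obtain
$$2e(\lambda+\mu)=2e(\lambda)+2e(\mu).\tag{4}$$
(This is the familiar fact that the modified diagonal of an elliptic curve is torsion; compare [GS].)

Put $M=H^3(k(E),\ell)$, with trivial action of $\Gamma$. Since $\ell$ is odd, (4) shows that $\lambda\mapsto\beta(e(\lambda))$ is additive for every $\beta\in V_{nr}(Z)$. We thus get a homomorphism
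$$\rho:V_{nr}(Z)\to\mathrm{Hom}(N^\vee,M)=N\otimes M .$$
It is $\Gamma$-equivariant, because $p_\lambda\gamma=p_{\lambda\circ\gamma}$. For $\alpha\in V_0\subset M$ we have $(n^*\alpha)(e(\lambda))=\alpha(\lambda(n)p)=\lambda(n)\alpha$. In other words $\rho(n^*\alpha)=n\otimes\alpha$. Hence $\rho$ sends $c(\alpha)$ to
$$\eta\otimes\alpha\in H^1(\Gamma,N\otimes M)=H^1(\Gamma,N/\ell)\otimes_{\mathbf F_\ell}M .$$
By Lemma 3.1 this is nonzero if $\alpha\ne0$.

We turn to (b). The kernel in question is the cokernel of $V(Z)^\Gamma\to(V(Z)/V_{nr}(Z))^\Gamma$. Let $\mathcal D$ be the $\mathbf F_\ell$-vector space with basis the prime divisors of $Z$ whose function field does not split $\omega$. Taking residues embeds $V(Z)/V_{nr}(Z)$ into $\mathcal D$, and sends $(g)_\ell\cup\omega$ to the image of $\mathrm{div}\,g$. The map $\mathrm{Div}(Z)^\Gamma\to\mathcal D^\Gamma$ is onto, as one sees from orbit sums. Also $V(Z)^\Gamma$ contains $(g)_\ell\cup\omega$ for all $g\in K_0^\times$. So our kernel is a subquotient of $\Delta/\ell$, where
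$$\Delta=\mathrm{Div}(Z)^\Gamma/\mathrm{div}(K_0^\times).$$

Write $\Pi=\mathrm{Pic}(Z)$. It is an extension of a finitely generated group by $E(k)^{\ell^2+1}$, so $\Pi[\ell]$ and $\Pi/\ell$ are finite. There are injections
$$\Pi^\Gamma/(\ell\Pi)^\Gamma\hookrightarrow\Pi/\ell,\qquad(\ell\Pi)^\Gamma/\ell(\Pi^\Gamma)\hookrightarrow H^1(\Gamma,\Pi[\ell]).$$
Hence $\Pi^\Gamma/\ell$ is finite, and so is $\Pi^\Gamma/\ell^3$.

The kernel of $\Delta\to\Pi^\Gamma$ is $(L^\times/k^\times)^\Gamma/K_0^\times$, which embeds into the finite group $H^1(\Gamma,k^\times)$. The image $\Delta'$ of this map contains $\ell^2\Pi^\Gamma$, by summing over $\Gamma$. Thus $\Delta'/\ell$ is a subquotient of $\Pi^\Gamma/\ell^3$. It follows that $\Delta/\ell$ is finite. ∎

## §4 From unramified classes to zero-cycles on a torus

By Kummer theory we may write $L=K_0(a^{1/\ell},b^{1/\ell})$. Let $K_0'=K_0(a^{1/\ell})$ and $\Gamma'=\mathrm{Gal}(L/K_0')$, and let $\sigma$ generate $\Gamma/\Gamma'$.

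Since $\eta$ vanishes on $\Gamma'$, it comes from $H^1(\Gamma/\Gamma',N^{\Gamma'})$. So there is a nonzero $\nu\in N^{\Gamma'}$ with $\sum_{i=0}^{\ell-1}\sigma^i\nu=0$, such that $\eta$ is represented by the cocycle
$$\gamma\mapsto\sum_{0\le i<j}\sigma^i\nu\qquad\text{if }\gamma\equiv\sigma^j \bmod \Gamma',\ \ 0\le j<\ell.\tag{5}$$

Let $k'/k$ be a finite extension. The extension $Lk'/K_0k'$ is Galois with group $\Gamma$. Let $d$ be a divisor of degree zero on $E_{k'}$ whose support does not contain $0$. By the theorem of the square, $n\mapsto n^*\mathcal O(d)$ is a $\Gamma$-homomorphism $N\to\mathrm{Pic}(Z_{k'})$. There is therefore a unique rational function $u_d$ on $Z_{k'}$ such that
$$\mathrm{div}\,u_d=\sum_{i=0}^{\ell-1}(\sigma^i\nu)^*d,\qquad u_d(0)=1 .$$
By uniqueness, $u_d$ lies in $K_0k'$, one has $u_{d+d'}=u_du_{d'}$, and the norm from $k'$ to $k$ takes $u_d$ to the function attached to the direct image of $d$. If $g\in k(E)^\times$ is regular at $0$ and $g(0)=1$, then
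$$u_{\mathrm{div}\,g}=\mathrm{Nm}_{K_0'/K_0}(\nu^*g).\tag{6}$$

**Lemma 4.1** *The class $(a,u_d)_\ell\in\mathrm{Br}(K_0k')$ is split by every subextension of degree $\ell$ of $Lk'/K_0k'$.*

*Proof.* Let $U$ be the group of rational functions on $Z_{k'}$ which are regular at $0$ with value $1$. Let $\mathrm{Div}'$ be the group of divisors whose support does not contain $0$. The sequence of $\Gamma$-modules
$$1\to U\to\mathrm{Div}'\to\mathrm{Pic}(Z_{k'})\to0$$
is exact. Consider the image of $\eta$ under the composite
$$H^1(\Gamma,N)\to H^1(\Gamma,\mathrm{Pic}(Z_{k'}))\to H^2(\Gamma,U)\to H^2(\Gamma,(Lk')^\times)\subset\mathrm{Br}(K_0k').$$
By Lemma 3.1 this image vanishes on every subgroup of order $\ell$. So it is split by every subextension of degree $\ell$.

To compute it, lift the image of (5) to the cochain $\gamma\mapsto\sum_{i<j}(\sigma^i\nu)^*d$. On a pair of elements with images $\sigma^j$ and $\sigma^{j'}$, its coboundary is $\mathrm{div}\,u_d$ if $j+j'\ge\ell$, and $0$ otherwise. We recognize the cocycle of the cyclic algebra $(K_0'k'/K_0k',\sigma,u_d)$. Its class generates the same group as $(a,u_d)_\ell$. ∎

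This class is an instance of Tate's pairing between points of an elliptic curve and torsors under it.

Now let $t,s$ be indeterminates and put $K=K_0(t,s)$. Let $T$, $X$ and $\iota$ be attached to $(K;a,b,t,s,x,y)$ as in §2. Here $K'=K_0'(t,s)$.

**Theorem 4.2** *The quotient of $V_0$ by a finite subgroup is a subquotient of $A_0(X)$.*

*Proof.* Let $G$ be the group of functions $g\in k(E)^\times$ which are regular at $0$ with $g(0)=1$, and which satisfy $v_P(g)\,\omega_{k(P)}=0$ at every closed point $P$ of $E$.

The map $g\mapsto(g)_\ell\cup\omega$ sends $G$ onto $V_0$. Indeed, let $(g)_\ell\cup\omega\in V_0$. Since $\omega\neq0$, the integer $v_0(g)$ is divisible by $\ell$. After multiplying $g$ by an $\ell$-th power, we may assume that it is a unit at $0$. Then $(g(0))_\ell\cup\omega=0$, and we may replace $g$ by $g/g(0)$.

*Construction of the zero-cycles.* Fix a divisor $d_0$ of degree one on $E$ whose support does not contain $0$. Let $g\in G$, and write $\mathrm{div}\,g=\sum n_PP$. For each $P$ in the support, let $d_P$ be the divisor $(P)-d_0$ on $E_{k(P)}$, where $(P)$ is the tautological rational point. Over the field $F_P=K\otimes_kk(P)$ consider the triple
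$$B_P=(a,u_{d_P})_\ell,\qquad C_P=n_P\,(t,s)_{\ell^2},\qquad D_P=n_P\,(tx,s)_\ell .$$

It belongs to $\mathcal B(F_P)$. Condition (i) is Lemma 4.1. For (ii), complete a primitive pair $(i,j)$ by a pair $(i',j')$ with $ij'-ji'\equiv1 \bmod \ell^2$. Then $(t,s)_{\ell^2}=(t^is^j,t^{i'}s^{j'})_{\ell^2}$. For (iii), we use $n_P\,\omega_{k(P)}=0$ to get
$$\ell C_P-D_P=-n_P(x,s)_\ell=n_P(sy,x)_\ell+n_P(x,y)_\ell=n_P(sy,x)_\ell .$$

By Lemma 2.1 the triple comes from a point of $T(F_P)$. Take the sum over $P$ of the corresponding zero-cycles, and subtract a multiple of the unit element to make the degree zero. We get a class $z_g\in A_0(X)$. Since $\sum n_P[k(P):k]=0$, we have
$$\prod_P\mathrm{Nm}_{k(P)/k}(u_{d_P})^{n_P}=u_{\mathrm{div}\,g}.$$
The projection formula now gives
$$\iota(z_g)=(u_{\mathrm{div}\,g})_{\ell^2}\cup(t,s)_{\ell^2}.\tag{7}$$
Thus $g\mapsto\iota(z_g)$ is a homomorphism $\Phi:G\to\iota(A_0(X))$, independent of the points chosen.

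*The kernel of $\Phi$.* Suppose that $\Phi(g)=0$, and let $\alpha=(g)_\ell\cup\omega$. By (7) there is a class $\xi\in\mathcal K^3(K')$ with
$$(u_{\mathrm{div}\,g})_{\ell^2}\cup(t,s)_{\ell^2}=\mathrm{cor}_{K'/K}\,\xi .$$
Take the residue at $s=0$, then at $t=0$. These residues commute with corestriction. They preserve the ideal $\mathcal K^*$, because $\omega$ comes from $k$. Using (6), we find $h\in K_0'^\times$ and $w\in K_0^\times$ such that
$$(h)_\ell\cup\omega=0,\qquad\mathrm{Nm}_{K_0'/K_0}(\nu^*g)=\mathrm{Nm}_{K_0'/K_0}(h)\,w^{\ell^2}.$$

Now $w^{\ell^2}$ is the norm of the $\ell$-th power $w^\ell$; this is the reason for working modulo $\ell^2$. By Hilbert's Theorem 90 there is $f\in K_0'^\times$ with
$$\nu^*g=h\,w^\ell\,\sigma(f)/f .$$
Let $\beta=(f)_\ell\cup\omega\in V(Z)$. This class is fixed by $\Gamma'$, and $\nu^*\alpha=\sigma\beta-\beta$. By (5), the class $c(\alpha)$ is represented by the cocycle $\gamma\mapsto\gamma\beta-\beta$. It therefore vanishes in $H^1(\Gamma,V(Z))$.

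So the kernel of $\Phi$ maps into the kernel $V_1\subset V_0$ of the map of Proposition 3.2, which is finite. Hence $V_0/V_1$ is a quotient of $\Phi(G)\subset\iota(A_0(X))$. ∎

## §5 Unramified classes on the cube of the Fermat cubic

Let $\Omega$ be an algebraically closed field of characteristic zero. Let $E$ be the Fermat cubic over $\Omega$, with an origin chosen, and assume that $\ell\equiv1 \bmod 3$. We use the following result ([Sch]; see also [Sca], Theorem 1.1).

**Theorem (Schoen)** *The group $CH^2(E^3)/\ell$ is infinite.*

By (1), the group $H^3_{nr}(E^3)$ is then infinite. We need infinitely many of its elements to be multiples of one and the same symbol.

For a smooth projective $\Omega$-variety $W$, let $\mathrm{cl}:\mathrm{Pic}(W)/\ell\hookrightarrow H^2(W,\mathbf Z/\ell)$ be the cycle map. By the Kummer sequence, its image is the kernel of the map to $\mathrm{Br}(W)$.

**Lemma 5.1** *Assume that $\mathrm{Pic}(W)[\ell]\subset\ell\,\mathrm{Pic}(W)$. Let $c\in\mathrm{Pic}(W)$ satisfy $\mathrm{cl}(c)=\chi\cup\chi'$, with $\chi,\chi'\in H^1(W,\mathbf Z/\ell)$. Then $c^2=0$ in $CH^2(W)/\ell$.*

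*Proof.* Let $f:W'\to W$ be the étale cover of degree $\ell$ defined by $\chi$. Then $\mathrm{cl}(f^*c)=0$, so $f^*c=\ell c'$ for some $c'\in\mathrm{Pic}(W')$. Pushing forward gives $\ell(c-f_*c')=0$. By assumption, $c\equiv f_*c'$ modulo $\ell$. Therefore
$$c^2\equiv c\cdot f_*c'=f_*(f^*c\cdot c')=\ell f_*(c'^2)\equiv0\pmod\ell.\qquad ∎$$

**Proposition 5.2** *Let $k=\Omega(E^2)$. There is a nonzero symbol $\omega=(x,y)_\ell\in\mathrm{Br}(k)$ for which the group $V_0$ attached to $(k,\omega,E_k)$ is infinite.*

*Proof.* We proceed in four steps.

*A correspondence with infinite image.* Let $\mathcal P\in\mathrm{Pic}(E\times E)$ be the Poincaré class, that is, the diagonal $\delta$ minus the two axes. For $\varphi\in\mathrm{End}(E)$ put $\mathcal P_\varphi=(\varphi\times1)^*\mathcal P$. This class is additive in $\varphi$. View it as a correspondence from the first factor to the second, and let
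$$\Theta_{\varphi,\psi}=\mathcal P_\varphi\otimes\mathcal P_\psi\otimes\delta$$
act on $CH^2(E^3)/\ell$.

The operator $1-\Theta_{1,1}$ is a sum of operators which factor through $CH^*(E^2)/\ell$. This group is finite, since $E^2$ is a surface over an algebraically closed field. By Schoen's theorem, $\Theta_{1,1}$ has infinite image.

In the ring $\mathrm{End}(E)=\mathbf Z[\zeta_3]$ we have $\ell=\pi\bar\pi$, where $\pi$ and $\bar\pi$ are non-associated primes. The integer $\pi+\bar\pi$ is thus prime to $\ell$. Since
$$(\pi+\bar\pi)^2\,\Theta_{1,1}=\sum_{\varphi,\psi\in\{\pi,\bar\pi\}}\Theta_{\varphi,\psi},$$
there are isogenies $\varphi,\psi$ of degree $\ell$ such that $\Theta=\Theta_{\varphi,\psi}$ has infinite image.

*The symbol.* The class $\mathrm{cl}(\mathcal P)$ lies in $H^1(E,\mathbf Z/\ell)\otimes H^1(E,\mathbf Z/\ell)$, and $\varphi^*,\psi^*$ have rank one on $H^1(E,\mathbf Z/\ell)$. So we may write
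$$\mathrm{cl}(\mathcal P_\varphi)=\theta\otimes\chi,\qquad\mathrm{cl}(\mathcal P_\psi)=\theta'\otimes\chi' .$$
On $E^2$ put $\chi_1=\mathrm{pr}_1^*\chi$ and $\chi_2=\mathrm{pr}_2^*\chi'$. Let $\omega$ be the restriction of $\chi_1\cup\chi_2$ to $k$. It is a symbol.

The pair $(\chi_1,\chi_2)$ defines a cyclic Azumaya algebra of degree $\ell$ on $E^2$. Let $\mathcal Y\to E^2$ be its Severi–Brauer scheme, and let $r:\mathcal Y\times E\to E^3$ be the induced map. The algebra splits on $\mathcal Y$, so there $\chi_1\cup\chi_2=\mathrm{cl}(h)$ for some $h\in\mathrm{Pic}(\mathcal Y)$.

*The map $r^*\Theta$ has finite image.* The group $CH^2(E^3)$ is generated by the classes $z=q_*[\mathcal C]$, where $\mathcal C$ is a smooth connected projective curve and $q=(q_1,q_2,q_3):\mathcal C\to E^3$ is a morphism. Let $c_1,c_2\in\mathrm{Pic}(E^2\times\mathcal C)$ be the pull-backs of $\mathcal P_\varphi$ and $\mathcal P_\psi$ under the maps
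$$(p_1,p_2,v)\mapsto(q_1(v),p_1),\qquad (p_1,p_2,v)\mapsto(q_2(v),p_2).$$
By definition of $\Theta$,
$$\Theta(z)=(1\times q_3)_*(c_1c_2).\tag{8}$$
We have $\mathrm{cl}(c_i)=\theta_i\cup\chi_i$, where $\theta_1=q_1^*\theta$ and $\theta_2=q_2^*\theta'$. Since $\mathrm{Br}(\mathcal C)=0$, we also have $\theta_1\cup\theta_2=\mathrm{cl}(d)$ for some $d\in\mathrm{Pic}(\mathcal C)$.

Pull all these classes back to $W=\mathcal Y\times\mathcal C$. A torsion line bundle on $W$ comes from the product of curves $E^2\times\mathcal C$, whose Néron–Severi group is torsion free. So it lies in the divisible group $\mathrm{Pic}^0$, and Lemma 5.1 applies to $W$. For $\epsilon_1,\epsilon_2\in\{\pm1\}$ we have
$$(\chi_1+\epsilon_2\theta_2)\cup(\chi_2+\epsilon_1\theta_1)=\mathrm{cl}(h-\epsilon_1c_1+\epsilon_2c_2-\epsilon_1\epsilon_2d).$$
Hence $(h-\epsilon_1c_1+\epsilon_2c_2-\epsilon_1\epsilon_2d)^2=0$ in $CH^2(W)/\ell$. Multiply this relation by $\epsilon_1\epsilon_2$ and sum over the four choices of signs. The result is $-8(c_1c_2+hd)=0$, so $c_1c_2=-hd$.

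Now push forward to $\mathcal Y\times E$. By (8) and flat base change,
$$r^*\Theta(z)=-h\times q_{3*}d=-\deg(d)\;h\times[0]\quad\text{in }CH^2(\mathcal Y\times E)/\ell .$$
So the image of $r^*\Theta$ has order at most $\ell$.

*Conclusion.* The image of $\Theta$ is infinite, so the map $r^*:CH^2(E^3)/\ell\to CH^2(\mathcal Y\times E)/\ell$ has infinite kernel. By (1), so does the map $r^*:H^3_{nr}(E^3)\to H^3_{nr}(\mathcal Y\times E)$. In particular $\omega\ne0$, for otherwise the extension of function fields would be purely transcendental.

Apply (2) to $F=k(E)=\Omega(E^3)$. Every class $\alpha$ in the last kernel has the form $(g)_\ell\cup\omega$, so it lies in $V_{nr}(E_k)$. Finally $\alpha(0)=0$, because $k$ has cohomological dimension $2$. ∎

## §6 The geometric question has a negative answer

The torus of §4 is defined over a finitely generated field. The next lemma lets us descend to a purely transcendental one.

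**Lemma 6.1** *Let $K/K_1$ be a finite extension in characteristic zero, and let $X$ be a smooth projective compactification of a $K$-torus $T$. Then $X_1=R_{K/K_1}X$ is a smooth projective compactification of the $K_1$-torus $R_{K/K_1}T$, and $A_0(X)$ is a quotient of $A_0(X_1)$.*

*Proof.* The first assertion is standard. Base change to $K$, followed by the projection $X_{1,K}\to X$, gives a homomorphism $A_0(X_1)\to A_0(X)$. We show that it is onto.

The group $A_0(X)$ is killed by the degree $e$ of a splitting field of $T$. So any class $z\in A_0(X)$ can be written $[\Sigma]-j[1]$, where $\Sigma\to X$ is a morphism from a finite étale $K$-scheme of degree $j$. Adding copies of the unit element, we may assume that $j\equiv1 \bmod e$.

Let $d=[K:K_1]$. The scheme $\Sigma_1=R_{K/K_1}\Sigma$ maps to $X_1$. It has degree $j^d$, and $\Sigma_{1,K}\to\Sigma$ has constant degree $j^{d-1}$. Hence $[\Sigma_1]-j^d[1]$ maps to $j^{d-1}z=z$. ∎

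*Proof of the theorem stated in the introduction.* Take $\ell=7$, and let $E$, $k=\Omega(E^2)$ and $\omega$ be as in Proposition 5.2. The group $E(k)=E(\Omega)\oplus\mathrm{Hom}(E^2,E)$ is finite modulo $\ell$, so Theorem 4.2 applies. It gives a torus with $A_0(X)$ infinite, over a finitely generated extension of $\Omega$ of transcendence degree
$$2+(\ell^2+1)+2=54 .$$
This field is a finite extension of $\Omega(x_1,\dots,x_{54})$, and Lemma 6.1 settles the case $n=54$. The group $A_0$ of a smooth projective variety is unchanged by a purely transcendental extension of the ground field, which settles the case $n>54$. ∎

**Corollary 6.2** *Let $K$, $T$ and $X$ be as in the theorem, and let $d=\dim T$.*

*(a) The kernel of $A_0(X)\to T(K)/R$ is infinite. For every $e>0$, so is the kernel of the cycle map $A_0(X)\to H^{2d}(X,\mu_e^{\otimes d})$.*

*(b) Let $F=K(w)$, with completions $F_0$ and $F_\infty$ at $w=0$ and $w=\infty$. The closure of $T(F)$ has finite index in $T(F_0)\times T(F_\infty)$, whereas the cokernel of*
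$$A_0(X_F)\to A_0(X_{F_0})\times A_0(X_{F_\infty})$$
*is infinite.*

*Proof.* (a) The group $T(K)/R$ is finite by §1 (e). Write $X$ as the generic fibre of a morphism $\mathcal X\to U$ of smooth $\Omega$-varieties. Every cycle on $X$ extends to $\mathcal X$. The image of the cycle map therefore comes from the finite group $H^{2d}(\mathcal X,\mu_e^{\otimes d})$.

(b) Let $1\to S\to Q\to T\to1$ be a flasque resolution. The torus $Q$ satisfies weak approximation, so the closure of $T(F)$ contains the image of $Q(F_0)\times Q(F_\infty)$. The quotient by this image is $H^1(F_0,S)\times H^1(F_\infty,S)$. By [CTS2], Theorem 2.2, each factor is a quotient of $H^1(K[[w]],S)=H^1(K,S)$, which is finite.

For zero-cycles, the difference of the two specialization maps is a surjection
$$A_0(X_{F_0})\times A_0(X_{F_\infty})\to A_0(X).$$
It vanishes on the image of $A_0(X_F)=A_0(X)$. ∎

We end with the arithmetic question. The argument of §5 needs an algebraically closed ground field, but Theorem 4.2 does not.

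**Proposition 6.3** *Assume that the arithmetic question has a positive answer. Let $\ell$ be an odd prime, and let $k$ be a finitely generated extension of $\mathbf Q(\mu_{\ell^2})$. Let $E$ be an elliptic curve over $k$, and let $Y$ be the Severi–Brauer variety of a cyclic $k$-algebra of degree $\ell$. Then $CH_0(E\times Y)$ is finitely generated.*

*Proof.* The groups $E(k)$ and $CH_0(E)$ are finitely generated, by the Mordell–Weil–Néron theorem. We may assume that the class $\omega$ of the algebra is nonzero. By hypothesis and Theorem 4.2, the group $V_0\simeq V_{nr}(E)/(H^1(k,\ell)\cup\omega)$ is finite. It remains to see that the kernel of $CH_0(E\times Y)\to CH_0(E)$ is a subquotient of this group. We recall the argument (compare [Fr]).

Let $z$ be a zero-cycle on $E\times Y$ whose direct image on $E$ is a principal divisor $\mathrm{div}\,g$. Each integer $v_P(g)$ is the degree of a zero-cycle on $Y_{k(P)}$, so it kills $\omega_{k(P)}$. Thus $(g)_\ell\cup\omega\in V_{nr}(E)$, and its class modulo constants depends additively on $z$.

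Suppose that this class is zero. After multiplying $g$ by a constant, we have $(g)_\ell\cup\omega=0$. By §1 (d), $g$ is a reduced norm, hence a product of norms from finite extensions of $k(E)$ over which $Y$ has a point. So $\mathrm{div}\,g$ is the direct image of a zero-cycle $z'$ on $E\times Y$ which is rationally equivalent to zero. The cycle $z-z'$ has degree zero in every fibre $Y_{k(P)}$, and $A_0(Y_{k(P)})=0$ by §1 (d). Therefore $z$ is rationally equivalent to zero. ∎
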